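\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Decomposing $2k$-regular graphs into paths of length close to $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botler and Jim\'enez showed that a $2k$-regular graph with girth at least $2k-2$ and two disjoint perfect matchings decomposes into paths of lengths in $\{2k-1,2k,2k+1\}$. We remove the matchings and weaken the girth condition in two ways. For every $k$, a connected $2k$-regular graph of even order and girth at least $10$ decomposes into paths of length exactly $2k$. For large $k$, lengths in $\{2k-1,2k,2k+1\}$ can be achieved in every $2k$-regular graph in which no neighbourhood is almost complete, and in particular in every triangle-free one.

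\smallskip
\noindent\textbf{Keywords.} Path decomposition, regular graphs, girth, self-avoiding Euler tours.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are finite and simple, and the \emph{length} of a path or trail is its number of edges. A \emph{decomposition} of a graph is a partition of its edge set. Gallai conjectured that a connected graph on $n$ vertices decomposes into at most $\lceil n/2\rceil$ paths. Lov\'asz~\cite{Lov} proved this when all degrees are odd, and Favaron and Kouider~\cite{FK} proved it for $4$-regular graphs. In a decomposition of a $2k$-regular graph into $n/2$ paths the average length is $2k$, and one may ask that every path has about this length. Botler and Jim\'enez achieved this under two hypotheses.

\begin{theorem}[Botler and Jim\'enez~\cite{BJ}]\label{thm:BJ}
Let $k\ge3$. A $2k$-regular graph on $n$ vertices with girth at least $2k-2$ and two disjoint perfect matchings decomposes into $n/2$ paths of lengths in $\{2k-1,2k,2k+1\}$.
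\end{theorem}

Kouider and Lonc~\cite{KL} obtained paths of length exactly $2k$ in bipartite $2k$-regular graphs of girth at least $k+2$. Without any condition on the girth, Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS} decomposed almost all edges of a $d$-regular graph into paths of length $(1-o(1))d$.

A trail is \emph{$\ell$-self-avoiding} if all its subtrails of length at most $\ell$ are paths. Building on~\cite{BHLT}, Le~\cite{Le} proved that an Eulerian graph has an $\ell$-self-avoiding Euler tour if its minimum degree is large in terms of $\ell$. We need trails for which $\ell$ exceeds the degree. Our first result finds them when the girth is an absolute constant.

\begin{theorem}\label{thm:girth}
Let $k\geq1$ and let $G$ be a connected $2k$-regular graph on $n$ vertices with girth at least $10$. Then $G$ has a $(2k+1)$-self-avoiding Euler tour. Hence $G$ decomposes into paths of any prescribed lengths that are at most $2k+1$ and add up to $kn$. In particular, if $n$ is even, then $G$ decomposes into $n/2$ paths of length exactly $2k$.
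\end{theorem}

For $k\ge6$ this contains Theorem~\ref{thm:BJ}. For large $k$ we can allow short cycles in abundance. A $d$-regular graph is \emph{$\delta$-sparse} if the neighbourhood of each vertex spans at most $(1-\delta)\binom d2$ edges. Triangle-free graphs are $1$-sparse, and by Tur\'an's theorem $K_r$-free graphs of large degree are $(1/r)$-sparse. The following is our main result.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1]$ there is $k_0$ such that the following holds for $k\ge k_0$. Let $G$ be a $\delta$-sparse $2k$-regular graph on $n$ vertices.
\begin{itemize}
\item[(i)] $G$ decomposes into paths of lengths in $\{2k-1,2k,2k+1\}$.
\item[(ii)] $G$ decomposes into $\lceil n/2\rceil$ paths of lengths between $2k-2$ and $2k+2$.
\item[(iii)] If any two vertices have at most $k/2$ common neighbours, for instance if the girth is at least~$5$, then $G$ decomposes into $\lceil n/2\rceil$ paths of lengths in $\{2k-1,2k,2k+1\}$.
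\end{itemize}
\end{theorem}

The natural goal is that, for $k\ge3$, every connected $2k$-regular graph of even order decomposes into paths of length $2k$. We neither prove nor refute this. Theorem~\ref{thm:main} excludes almost complete neighbourhoods and does not give exact lengths. For $k\le5$, Theorem~\ref{thm:BJ} covers graphs that our results do not.

Several of our ideas come from earlier work. The proof of Theorem~\ref{thm:girth} is a counting form of the local lemma in the style of Rosenfeld~\cite{Ros}. The proof of Theorem~\ref{thm:main} uses R\"odl's nibble~\cite{Rodl}, and it joins the paths of linear forests through spare vertices as in~\cite{MMPS}. Leftover edges are pushed onto a small vertex set as in iterative absorption~\cite{BKLO}, and trails are concatenated at their ends as in~\cite{BHLT,Le}.

\subsection{Organization of the paper}
Section~\ref{sec:girth} proves Theorem~\ref{thm:girth}. The proof of Theorem~\ref{thm:main} has two steps. In Section~\ref{sec:trails} we decompose the graph into long self-avoiding closed trails, and in Section~\ref{sec:paths} we cut these into paths. Section~\ref{sec:tech} contains the proofs of two technical lemmas, Lemmas~\ref{lem:long} and~\ref{lem:short}. Throughout, $d=2k$.

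\section{Euler tours in graphs of girth at least ten}\label{sec:girth}

A \emph{transition} at $v$ is a pair of edges incident with $v$. We identify an Euler tour with its set of transitions.

\begin{lemma}\label{lem:trans}
Let $G$ be connected and $d$-regular with $d\ge4$, let $I\subseteq V(G)$, and fix one transition at each vertex of $I$. Let $\mathcal A$ be a set of Euler tours that contains, with any tour, all tours differing from it only at vertices of $I$. Then at most $|\mathcal A|(d-2)^{-|I|}$ tours of $\mathcal A$ use all the fixed transitions.
\end{lemma}

\begin{proof}
Treating the vertices one at a time, we may assume $I=\{v\}$. The transitions of a tour outside $v$ split the graph into $k$ trails from $v$ to $v$. The tours with these transitions are the ways of ordering and directing the $k$ trails cyclically. By symmetry, an edge at $v$ is paired equally often with each of the $d-2$ edges at $v$ outside its own trail, and it is never paired with the remaining one.
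\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
If $k\le4$, any Euler tour will do, so let $k\ge5$. A \emph{conflict} is a cycle of length at most $2k+1$ with one marked vertex. Its other vertices are \emph{inner}. A tour \emph{contains} the conflict if it uses the transitions of the cycle at all inner vertices. We want a tour that contains no conflict.

For $F\subseteq V(G)$, let $N(F)$ be the number of tours in which every contained conflict has an inner vertex in $F$. Then $N(V(G))>0$. Put $\beta=d/(d-1)$. We show by downward induction on $|F|$ that $N(F\cup\{v\})\le\beta N(F)$ for $v\notin F$. This gives $N(\emptyset)>0$.

A tour counted by $N(F\cup\{v\})$ but not by $N(F)$ contains a conflict having $v$ as an inner vertex. Fix such a conflict, with length $t$ and set of inner vertices $I$. Lemma~\ref{lem:trans} applies to the tours counted by $N(F\cup I)$. With the induction hypothesis, it shows that at most
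\[
(d-2)^{-(t-1)}N(F\cup I)\le\beta^{t-2}(d-2)^{-(t-1)}N(F\cup\{v\})
\]
of them contain this conflict. If $c_t$ is the number of $t$-cycles through $v$, it therefore suffices to prove
\begin{equation}\label{eq:cond}
\sum_{t=10}^{2k+1}(t-1)\,c_t\Big(\frac{\beta}{d-2}\Big)^{t-1}\le\beta-1=\frac1{2k-1}.
\end{equation}

The probability that the first $t$ steps of a random non-backtracking walk from $v$ trace a cycle is $a_t=c_t/(k(d-1)^{t-1})$. Condition on the first $t-4$ steps, and suppose that they end at $z\ne v$. By the girth condition, either there is one $z$--$v$ path of length $4$ and none of length $5$, or there is none of length $4$ and at most one of length $5$ for each first edge. Hence $a_t+a_{t+1}\le(d-1)^{-4}$.

Put $r=\beta(d-1)/(d-2)=k/(k-1)$. Since $r^{2k}\le(5/4)^{10}<28/3$, convexity gives $r^{2j}\le1+25j/(3k)$ for $0\le j\le k$. Grouping $t=2j$ with $t=2j+1$, we see that the left side of~\eqref{eq:cond} is at most
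\[
\frac{k}{(2k-1)^4}\sum_{j=5}^k2j\Big(1+\frac{25j}{3k}\Big)
=\frac1{2k-1}-\frac{13k^3-192k^2+209k+4491}{9(2k-1)^4}.
\]
The last numerator is positive: its minimum over the integers $k\ge5$ is $297$, attained at $k=9$. This proves~\eqref{eq:cond}. The decompositions are obtained by cutting the tour.
\end{proof}

\section{Decomposing sparse graphs into self-avoiding closed trails}\label{sec:trails}

The aim of this section is the following statement.

\begin{theorem}\label{thm:trails}
Let $\delta\in(0,1]$ and let $d$ be even and sufficiently large. Every $\delta$-sparse $d$-regular graph decomposes into $(d+2)$-self-avoiding closed trails, each of length at least $d^2/2$. If any two vertices have at most $d/4$ common neighbours, the trails can be chosen of length at least $d^2$.
\end{theorem}

Fix such a graph $G$. Asymptotic notation refers to $d\to\infty$. It depends only on $\delta$, and never on the order of $G$. We put
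\[
\eps=\frac{\delta^2}{200},\quad h=\Big\lceil\frac{10}\eps\Big\rceil,\quad m=2h,\quad w=h-6,\quad
\lambda=(1+5\eps)\frac dh,\quad p=(\log d)^{-20},\quad\sigma=p^5 .
\]
Note that $w\lambda>d+2$. Let $c(u,v)$ be the number of common neighbours of $u$ and $v$, and let $N^*(v)$ be the set of neighbours $u$ of $v$ with $c(u,v)\le(1-\delta/2)d$. Sparsity gives $\sum_{u\in N(v)}(d-1-c(u,v))\ge\delta d(d-1)$, and hence $|N^*(v)|\ge\delta d/3$.

\subsection{A toolbox}

An event is \emph{negligible} if its probability is $\exp(-\Omega(\log^2d))$. By the local lemma~\cite{AS}, a family of negligible events can be avoided simultaneously if each is independent of all but $d^{O(1)}$ others. By Chernoff's inequality, for $0<\eta\le1$, a sum of independent $[0,1]$-valued variables with mean $\mu$ differs from $\mu$ by more than $\eta\mu+\eta^{-1}\log^2d$ with negligible probability. The upper bound also holds for dependent variables, on the event that their successive conditional means add up to at most $\mu$.

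\begin{lemma}\label{lem:move}
Let $\Delta\ge\sqrt d$. Suppose that some vertices own $(1+o(1))\Delta$ incident edges each, that no edge has two owners, and that each owner holds $o(\Delta)$ items. Each item may exclude $o(\Delta)$ edges. Let $e(y)$ be the number of items held by owners of edges leading to $y$. Then the items can be given distinct, non-excluded edges of their holders so that at most $(1+o(1))e(y)/\Delta+\log^3d$ of these edges lead to each $y$. If nothing is excluded, we may also require that at least $(1-o(1))e(y)/\Delta-\log^3d$ do.
\end{lemma}

\begin{proof}
Each owner independently serves its items in turn, choosing uniformly among the available edges. An item receives a given non-excluded edge with probability $(1+o(1))/\Delta$. Apply Chernoff's inequality with $\eta=1/\log d$, and the local lemma.
\end{proof}

We shall split the vertices into classes numbered $1,\dots,m$, and our trails will visit pairs of classes in a prescribed order. A \emph{block} is a $2$-subset of $[m]$, and a \emph{word} is a sequence of blocks. A word is \emph{spaced} if any two intersecting terms have at least $w$ terms between them. The \emph{prefix} of a word consists of its first $w$ terms.

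\begin{lemma}\label{lem:words}
There are constants $q$ and $r$, with $r\geq3$ odd, and a spaced word $\omega(j,\beta)$ for each $j\in\mathbb Z_r$ and each block $\beta$, such that:
\begin{itemize}
\item[(a)] every block occurs exactly $q$ times in $\omega(j,\beta)$;
\item[(b)] $\omega(j,\beta)$ ends with its reversed prefix, and the terms of the prefix are disjoint from $\beta$;
\item[(c)] the reversed prefix of $\omega(j,\beta)$ followed by the prefix of $\omega(j+1,\beta')$ is spaced, for all $j,\beta,\beta'$.
\end{itemize}
\end{lemma}

\begin{proof}
Call two orderings \emph{close} if they are equal or differ by an adjacent transposition. Fix a partition of $[m]$ into $h$ blocks. Choose orderings $\pi_0,\dots,\pi_r$ of these blocks, with $r$ odd, consecutive orderings close, and $\pi_r$ the reverse of $\pi_0$. Let $\tau_j$ be $\pi_j$ for even $j$ and its reverse for odd $j$. Then $\tau_r=\tau_0$, and the positions of any block in $\tau_j$ and $\tau_{j+1}$ add up to at least $h$. To obtain the prefix of $\omega(j,\beta)$, delete from $\tau_j$ the at most two blocks meeting $\beta$ and keep the first $w$ terms. The positions now add up to at least $h-4=w+2$, which gives (c).

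A \emph{round} is an ordering of $[m]$, read as a word of $h$ consecutive pairs. Take a sequence of rounds in which consecutive rounds are close and every ordering occurs, and which starts with the prefix and ends with its reverse. Let $B$ be a constant larger than the number of terms of any of the words so formed. In the middle of the sequence, repeat every ordering $B$ more times. This adds the same number $q$ of occurrences of each block. Now delete blocks from the added rounds, at most one from each round, until every block occurs exactly $q$ times. Intersecting terms are separated by at least $h-2$ terms before the deletions, and by at least $h-4$ afterwards.
\end{proof}

A \emph{schedule} is a triple $(j,\beta,a)$ with $j\in\mathbb Z_r$, $\beta$ a block and $a\in\beta$. Its word is $\omega(j,\beta)$, which has $s=q\binom m2$ positions. Besides these $rm(m-1)$ \emph{ordinary} schedules we use one extra copy of one of them, called \emph{special}.

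We label $G$ at random as follows.
\begin{itemize}
\item Each vertex gets a uniformly random class. With probability $p$ it is a \emph{hub}, and each hub is put into $X^1$ or $X^2$ at random. Let $X=X^1\cup X^2$, let $V_a$ be class $a$, and let $V_\beta=\bigcup_{a\in\beta}V_a$.
\item Each schedule has its own \emph{reserves} $R_0,\dots,R_s$. Each edge goes to each reserve with probability $\sigma$, and to at most one reserve in all. The next three rules concern the other edges.
\item An edge between two hubs is set aside. If its ends are in the same class, a random end becomes its owner.
\item An edge between a hub and a non-hub of the same class goes to a graph $W$ with probability $p^2$. All other edges between hubs and non-hubs are ordinary. An edge between non-hubs is special with probability $f$ and ordinary otherwise, where $1-f=(1-2p)(1-p^2/m)/(1-p)$. Thus $f=(1+o(1))p$.
\item Each ordinary edge chooses a random block containing the classes of its ends. It then chooses a random position of an ordinary schedule that carries this block. Special edges do the same with the special schedule.
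\end{itemize}
For a given schedule, let $H_i$ be the graph of the edges that chose position $i$. Its vertex set $U_i$ is the union of the two classes of the $i$th block, with the hubs removed if the schedule is special.

Given the labels of one or two vertices, the number of their (common) neighbours with specified vertex and edge labels is a sum of independent indicators. The same holds when we count only inside $N^*(v)$. By the local lemma, we can fix a labelling in which all these numbers are within $d^{0.6}$ of their conditional means.

The choice of $f$ gives hubs and non-hubs the same expected number of ordinary edges. So, for each schedule, all degrees in $H_1,\dots,H_s$ are $D\pm d^{0.6}$, where
\begin{equation}\label{eq:D}
D=\frac{(1-o(1))\,d}{qrm(m-1)^2}\ \text{ for ordinary schedules},\qquad D=\Theta(pd)\ \text{ for the special one}.
\end{equation}

The next two lemmas are proved in Section~\ref{sec:tech}. The first covers almost all edges, and the second deals with the rest.

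\begin{lemma}\label{lem:long}
For each schedule there are edge-disjoint trails in $\bigcup_{i=1}^s(H_i\cup R_i)$ such that:
\begin{itemize}
\item[(a)] each trail consists of paths $Q_1,\dots,Q_s$, consecutive ones being joined by an edge, where $Q_i$ lies in $U_i$ and has length at least $\lambda$;
\item[(b)] at each vertex, at most $\sigma d$ edges of each $H_i$ are unused;
\item[(c)] each vertex is an end at most $d^{0.9}$ times, and for each hub $y$ the set $S_y$ of $R_0$-neighbours of $y$ in $U_1=U_s$ contains $(1+o(1))|S_y|D/\lambda$ ends, counted with multiplicity.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:short}
Let $Y\subseteq V(G)$ and $\sqrt d\le D_0\le d$. Let $\Gamma$ be a family of edge-disjoint paths of length at most $3$, with ends in $Y$ and inner vertices outside $Y$. Suppose that each $y\in Y$ is an end of $(1+o(1))D_0$ of them, and that each other vertex lies on at most $D_0$ of them. Suppose also that for $y\in Y$ and $v\ne y$, at most $\log^3d$ of those with end $y$ contain $v$. Let $\mathcal S$ be a family of subsets of $Y$ of sizes between $D_0$ and $d$, each vertex lying in at most $d$ of them. Then the members of $\Gamma$ can be concatenated into paths so that each $S\in\mathcal S$ contains $O(|S|\log^{16}d)$ ends.
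\end{lemma}

\subsection{Proof of Theorem~\ref{thm:trails}}

We first decompose $G$ into \emph{long trails} and \emph{pieces}, all with their ends at hubs. A piece will be a path contained in some $V_\beta$, and we record one such $\beta$ as its block. We then join everything at the hubs.

\subsection*{The long trails}
For each schedule $(j,\beta,a)$ take the trails of Lemma~\ref{lem:long}. By Lemma~\ref{lem:words}(b), $U_1$ is disjoint from $V_a$. Each vertex of $U_1$ has $(1+o(1))\sigma pd/m$ edges of $R_0$ to $X\cap V_a$, and $|S_y|=(1+o(1))\sigma d/h$. Use Lemma~\ref{lem:move} to extend every end by one of these edges. The resulting trails are the long trails. We say that their ends have \emph{type} $j$ and \emph{kind} $(j,\beta)$.

Each hub in $V_a$ receives
\begin{equation}\label{eq:ends}
(2+o(1))\frac{D}{p\lambda}=\Theta(\log^{20}d)
\end{equation}
ends from each ordinary schedule $(j,\beta,a)$. It receives $O(\log^3d)$ ends from the special schedule.

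\subsection*{The pieces}
Consider the unused edges with at least one end outside $X$. They consist of $W$ and of $O(\sigma d)$ further edges at each vertex, which we call \emph{loose} and orient arbitrarily. Every non-hub is incident with an even number of unused edges, and it has $\Theta(p^3d)$ edges of $W$ to each of $X^1$ and $X^2$. Every hub has $(1+o(1))p^2d/m$ edges in $W$.

Independently at each non-hub $v$, do the following. Pair the loose edges leaving $v$ with distinct random $W$-edges to $X^1$, and those entering $v$ with distinct random $W$-edges to $X^2$. Pair the remaining $W$-edges at random. Finally choose a random block $\beta(v)$ containing the class of $v$.

The pairs split these edges into paths of length $2$ or $3$ between hubs, since a trail of length $3$ runs from $X^1$ to $X^2$. Put a path formed by two $W$-edges at $v$ into the family $\Gamma_{\beta(v)}$. Any other path meets at most two classes, and we put it into a family $\Gamma_\beta$ such that it lies in $V_\beta$.

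\begin{claim}
The choices can be made so that each $\Gamma_\beta$ satisfies the hypotheses of Lemma~\ref{lem:short}, with $Y=X\cap V_\beta$ and $D_0=p^2d/(m(m-1))$.
\end{claim}

\begin{proof}
A $W$-edge is paired with a loose edge with probability $o(1)$. So the number of ends at a hub is as required, except with negligible probability. A non-hub lies on $O(p^3d)\le D_0$ paths.

Fix a hub $y$ and a vertex $v\neq y$. At most one path begins with the edge $yv$. Any $t$ specified pairs, at most two at each vertex, all occur with probability at most $(C/(p^3d))^t$, where $C$ is a constant. There are $O(p^4d)$ candidates for a beginning $yuv$: either both its edges are in $W$, or one of them is loose. There are $O(p^2d\cdot\sigma d)$ candidates for a path $yuu'v$. When several candidates of the same length occur, each vertex is used at most once in each position. So the probability that $t$ candidates of one length occur is at most $O(p)^t/t!$, which is negligible for $t=\lceil\log^2d\rceil$. The local lemma finishes the proof.
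\end{proof}

Apply Lemma~\ref{lem:short} to each $\Gamma_\beta$. For $\mathcal S$ take, for each hub $y\in V_\beta$, the set of owners of the edges leading to $y$. These sets have size $(1+o(1))pd/(2m)$, and each hub owns about as many edges. Each resulting path has $O(p^2d)$ vertices, and each hub is an end of $O(p^2d)$ of the paths. Use Lemma~\ref{lem:move} to extend one end of every path by an owned edge, excluding edges that lead back to the path. Then do the same for the other end. The extended paths are pieces, and each hub is an end of $O(\log^{16}d)$ of them.

The edges still unused form a graph $G'$ on $X$. It contains all but $o(pd)$ of the $(1+o(1))pd$ edges of $G[X]$ at each hub. Put $\alpha=2.2$ if any two vertices of $G$ have at most $d/4$ common neighbours, and $\alpha=1+\delta/4$ otherwise.

\begin{claim}\label{cl:link}
$G'$ has a spanning subgraph of maximum degree $O(\log d)$ whose components all have at least $\alpha pd$ vertices.
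\end{claim}

\begin{proof}
We first show that a non-empty set $C$ of fewer than $\alpha pd$ hubs contains a vertex with $\Omega(pd)$ neighbours outside $C$ in $G'$. Let $\alpha=1+\delta/4$ and $z\in C$. Then $z$ has at least $\delta pd/4$ neighbours in $N^*(z)$. Either all of them are outside $C$, or one of them, $x$, is in $C$, and then $x$ and $z$ together have at least $(1+\delta/2-o(1))pd$ neighbours. For $\alpha=2.2$, any four hubs together have at least $(2.5-o(1))pd$ neighbours, and the case $|C|<4$ is trivial.

Start with no edges. In each round, every component with fewer than $\alpha pd$ vertices chooses such a vertex and adds an edge from it to the outside. By Hall's theorem this can be done so that each hub gains $O(1)$ edges. The least size of a small component at least doubles, so $O(\log d)$ rounds suffice.
\end{proof}

Make every edge of this subgraph a piece. Split the rest of $G'$ into graphs contained in the sets $V_\beta$. Lov\'asz~\cite{Lov} proved that a graph with all degrees odd decomposes into paths so that each vertex is an end of exactly one. After attaching pendant edges to the vertices of even degree, it follows that every graph has a path decomposition with at most two ends at each vertex. Apply this to each of our graphs, and take the paths as pieces.

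Now $G$ is decomposed into long trails and pieces. Each hub carries an even number of ends, of which $O(\log^{16}d)$ belong to pieces.

\subsection*{Joining at the hubs}
A pairing of the ends at each hub is \emph{admissible} if it has the following two properties.
\begin{itemize}
\item The two ends of each piece, with block $\beta$, are paired with long ends of kinds $(0,\beta)$ and $(1,\beta)$, respectively.
\item Every other pair, called \emph{free}, consists of long ends of types $j$ and $j+1$ for some $j$, and every $j\in\mathbb Z_r$ occurs in this way at every hub.
\end{itemize}
Such a pairing exists. By~\eqref{eq:ends} we can serve the pieces first, using a vanishing proportion of the ends of each kind. If $n_j$ ends of type $j$ then remain at a hub, the numbers $n_j$ are asymptotically equal and have an even sum. Since $r$ is odd,
\[
x_j=\tfrac12(n_{j+1}-n_{j+2}+\dots+n_{j+r})
\]
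is a positive integer, and $x_{j-1}+x_j=n_j$. We form $x_j$ pairs of types $j$ and $j+1$.

Choose an admissible pairing that yields as few closed trails as possible. If two ends at a hub lie on different closed trails, exchanging their partners merges these trails. This exchange preserves admissibility when the two ends have the same kind. It also does so when they have the same type and both lie in free pairs. Hence all free pairs at a hub lie on one closed trail. An end paired with a piece has the same kind as some end in a free pair, so all ends at the hub lie on this trail.

By Claim~\ref{cl:link}, each closed trail thus contains all the ends at $\alpha pd$ or more hubs. A long trail has length at least $s\lambda$, and we credit half of this to each end. By~\eqref{eq:D} and~\eqref{eq:ends}, each hub is credited with at least
\[
(1-o(1))\,r(m-1)\frac{sD}p=(1-o(1))\frac d{2p}
\]
edges. So each closed trail has length at least $(1-o(1))\alpha d^2/2$, as required.

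Finally, a closed trail is a cyclic sequence of long trails, and consecutive ones are separated by a hub or by a piece. A subtrail of length at most $d+2<w\lambda$ contains fewer than $w$ complete paths $Q_i$. If it meets no separator, it is a path because the words are spaced. Otherwise it lies in one separator together with the $w$ nearest paths $Q_i$ on each side. These paths avoid the separator by Lemma~\ref{lem:words}(b), and the subtrail is a path by Lemma~\ref{lem:words}(c). \qed

\section{Closed trails into paths of prescribed lengths}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the closed trails of Theorem~\ref{thm:trails}. Consider one of them, of length $ad+b$ with $0\le b<d$, so that $a\ge d/2$. Cut it into $a$ or $a+1$ subtrails of lengths as equal as possible, using $a$ if $b=0$.

With either choice the lengths lie between $d-2$ and $d+2$, so the subtrails are paths. If we choose $a$ when $b\le d/2$ and $a+1$ otherwise, the lengths lie in $\{d-1,d,d+1\}$. This proves (i).

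The graph has $dn/2$ edges. Rounding down for all trails therefore gives at most $n/2$ paths, and rounding up gives at least $n/2$. So some choice gives exactly $\lceil n/2\rceil$ paths, which proves (ii). Under the hypothesis of (iii) we have $a\ge d$, and both choices give lengths in $\{d-1,d,d+1\}$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:long} and~\ref{lem:short}}\label{sec:tech}

Both proofs proceed in rounds. In each round we construct a measure on paths, and then we extract edge-disjoint paths from it. The next two lemmas serve these two purposes. We write $a\pm b$ for a number within $b$ of $a$.

\begin{lemma}\label{lem:couple}
Let $(\mathcal R,\mu)$ and $(\mathcal C,\nu)$ be finite probability spaces, whose elements we call rows and columns. Let some row--column pairs be allowed, and let $e(A,B)$ be the product measure of the allowed pairs in $A\times B$. Let $a>0$, and suppose that $e(A,B)\ge a(\mu(A)+\nu(B)-1)$ for all $A,B$. Then $\mu$ and $\nu$ have a coupling supported on allowed pairs and bounded by $a^{-1}\mu\times\nu$. The hypothesis holds with $a=1-2\xi$ if, in every row and every column, the forbidden pairs have measure at most $\xi\le1/4$.
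\end{lemma}

\begin{proof}
The first statement is the max-flow min-cut theorem. For the second, let $x=\mu(A)$ and $y=\nu(B)$ satisfy $x+y>1$, and by symmetry let $x\le y$. Then
\[
e(A,B)\ge x(y-\xi)=(x+y-1)(1-\xi)+(1-y)(1-x-\xi).
\]
This suffices if $x\le1-\xi$. Otherwise $y-\xi\ge1-2\xi$, and we use $x\ge x+y-1$.
\end{proof}

We use Lemma~\ref{lem:couple} to lengthen a measure on paths. The rows are the paths currently ending at a given vertex. The columns are the possible continuations from there, with prescribed masses of the same total. A pair is allowed if its concatenation is a path. After coupling, each continuation carries exactly its prescribed mass. Moreover, whatever the past, it is chosen with probability at most $1/a$ times its share of the total.

\begin{lemma}\label{lem:bite}
Let $1\le T\le d$ and $1/d\le\eta\le1/2$. Consider finitely many objects with non-negative weights $\nu$, each occupying between $1$ and $T$ units. Suppose that the \emph{load} of each unit, that is, the weight of the objects occupying it, is at most $\eta/T$. Let $\mathcal F$ be a family of $[0,1]$-valued functions on the objects. Suppose that each object is in the support of $d^{O(1)}$ of them, and that each support has weight $d^{O(1)}$. Then there is a set $\mathcal M$ of objects, no two sharing a unit, such that for all $f\in\mathcal F$,
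\[
\sum_{o\in\mathcal M}f(o)=(1\pm O(\eta))\,\nu(f)\pm\eta^{-1}\log^3d,\qquad\text{where }\nu(f)=\sum_o\nu(o)f(o).
\]
\end{lemma}

\begin{proof}
The Beck--Fiala rounding theorem~\cite{BF,AS} says the following. If the columns of a matrix $A$ have $\ell_1$-norm at most $t$, then the coordinates of any vector $x$ can be rounded up or down to integers so that each entry of $Ax$ changes by at most $2t$. Apply it to $Q\nu$ for a large enough $Q=d^{O(1)}$, with rows for the units, the functions and their supports. We may then assume that all weights are multiples of $1/Q$, at the cost of doubling the bound on the loads and changing each $\nu(f)$ by at most $1$. Discard the objects of weight zero. Now each unit and each support involves $d^{O(1)}$ objects.

Order the objects and select each $o$ independently with probability $\nu(o)$. Let $\mathcal M$ consist of the selected objects that share no unit with an earlier selected one. The sum of $f$ over the selected objects is $(1\pm\eta)\nu(f)\pm\eta^{-1}\log^2d$, except with negligible probability.

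Put $g(o)=\sum\nu(o')f(o')$, where the sum is over the objects $o'$ sharing a unit with $o$. Then $g\le2\eta$ and $\nu(g)\le2\eta\nu(f)$. The successive conditional means of the losses in $f$ add up to at most the sum of $g$ over the selected objects. Two applications of Chernoff's inequality bound the total loss by $O(\eta\nu(f)+\log^2d)$, except with negligible probability. Apply the local lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}
Put $M=\log^{15}d$ and $\eta=\log^{-2}d$. Let $n(v)$ be the number of unused members of $\Gamma$ containing $v$. We keep a parameter $D'$, initially $D_0$, such that $n(v)\le2D'$ for all $v$ and $n(y)\ge D'/2$ for $y\in Y$. While $D'\ge M$, we perform a round with $T=\lfloor D'/M\rfloor$.

We construct a measure on paths formed by $T$ unused members, such that each member has mass $1$ in each position and each direction. Start with mass $n(y)$ on the trivial path at each $y\in Y$. We check inductively that Lemma~\ref{lem:couple} applies at every step with $\xi=1/4$.

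A current path ending at $y$ meets $O(T\log^3d)$ of the members at $y$ in a vertex other than $y$. Next fix $v\ne y$. The paths at $y$ whose last member contains $v$ have mass at most $\log^3d$. The paths that contained $v$ before the last step have total mass $O(TD')$, and each of them moved to $y$ with probability $O((\log^3d)/D')$. So the forbidden proportion in every row and every column is $O((T\log^3d)/D')=o(1)$.

Multiply the measure by $\eta/(2T^2)$, so that each member has load $\theta=\eta/T$. Apply Lemma~\ref{lem:bite} with the members as units. The functions count, after halving, the members containing a given vertex and the ends in a given $S\in\mathcal S$. Since $\theta D'\ge\eta M$, each $n(v)$ becomes $(1-\theta)n(v)\pm O(\eta\theta D')$. Each $S$ receives $O(|S|M\theta+\log^5d)=O(|S|M\theta)$ ends. Replace $D'$ by $(1-\theta)D'$.

The values of $\theta$ add up to $O(\log d)$. So the ratios $n(v)/D'$ change by $o(1)$ in all, and our conditions persist. Each $S$ receives $O(|S|M\log d)$ ends altogether. At the end, at most $2M$ unused members end at each vertex, and we keep them as they are. \qed

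\subsection{Proof of Lemma~\ref{lem:long}}
Fix a schedule. Its sets $U_i$ were all chosen with the same density $\rho=(1-o(1))/h$. Put
\[
\eta=d^{-1/100},\quad L=\lfloor d^{1/4}\rfloor,\quad T=\Big\lceil\frac\lambda L\Big\rceil,\quad
N=(1+10\eps)\frac d{hL},\quad\Delta=\eps\sigma\rho d,\quad b=\frac{2(1-\eps)}{\eps L}.
\]
Then $T\le(1-2\eps)N$, $T=o(\Delta)$ and $\Delta=d^{1-o(1)}$.

From now on $H_i$ and $R_i$ denote the unused parts of these graphs. At the start of each round there will be numbers $D'\in[\sigma D/2,D]$ and $\gamma\in[\eta^{1/2},\eta^{1/3}]$ such that
\begin{equation}\label{eq:inv}
\text{all degrees in each $H_i$ are $(1\pm\gamma)D'$, and each $R_i$ has lost at most $\eta d$ edges at each vertex.}
\end{equation}
This holds initially with $D'=D$ and $\gamma=\eta^{1/2}$. Put $K=\lfloor\eta D'\rfloor$. Let $\mathcal S_i$ consist of the intersections with $U_i$ of the sets
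\[
N_{R_j}(v),\qquad N_{R_i}(v)\cap N^*(v),\qquad N_{R_i}(v)\cap N_{R_i}(v'),
\]
for all vertices $v\ne v'$ and $0\le j\le s$.

\begin{claim}\label{cl:forest}
Each $H_i$ contains edge-disjoint forests $F_1,\dots,F_K$ whose components, called \emph{segments}, are paths of length $L$, and which have the following properties. Let $Z_c=U_i\setminus V(F_c)$, and let $B_c$ be the set of ends of the segments of $F_c$.
\begin{itemize}
\item[(a)] Each $v\in U_i$ lies in $(1\pm O(\gamma))(1-\eps)K$ of the forests, and in $O(K/L)$ of the sets $B_c$.
\item[(b)] For all $S\in\mathcal S_i$ and all $c$, we have $|S\cap Z_c|=(1\pm O(\gamma))\eps|S|\pm d^{0.6}$ and\\ $|S\cap B_c|=(1\pm O(\gamma))b\eps|S|\pm d^{0.6}$.
\end{itemize}
\end{claim}

\begin{proof}
Choose $\theta\in[\eta/(10L),\eta/(5L)]$ and an integer $J$ with $(1-\theta)^J=\eps$. We grow the forests in $J$ steps. Suppose that after $j$ steps $|N_{H_i}(v)\cap Z_c|=(1\pm e)\kappa D'$ for all $v\in U_i$ and all $c$, where $\kappa=(1-\theta)^j$ and $\gamma\le e=o(1)$. The edges of $H_i$ inside $Z_c$ that lie in no forest then form a graph with degrees $(1\pm O(e))\kappa D'$.

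Give each walk $v_0\cdots v_L$ in this graph the weight
\[
\frac{\theta}{(L+1)\kappa D'}\prod_{t=1}^{L-1}\frac1{\deg(v_t)} .
\]
The walks with $v_t=v$ have total weight $(1\pm O(e))\theta/(L+1)$. Given $v_t=v$, the walk extends in both directions by simple random walk steps. So only a proportion $O(L^2/D')\le\gamma$ of this weight is on walks that are not paths, and we discard those walks.

The remaining walks are our objects. Such an object occupies its $L$ edges and the $L+1$ pairs $(v_t,c)$. Each pair $(v,c)$ with $v\in Z_c$ has load $(1\pm O(e))\theta$, and each edge has load $O(K\theta/D')\le\theta$. Apply Lemma~\ref{lem:bite}, and add the chosen paths to their forests. As functions we use the numbers of vertices, and of ends, that an object for $F_c$ has in a set $S\in\mathcal S_i$ or $S=N_{H_i}(v)$, divided by $L+1$ and by $2$ respectively. We also use the indicators of containing a given vertex and of ending at it.

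Then each $|S\cap Z_c|$, and the number of $c$ with $v\in Z_c$, is multiplied by $1-\theta\pm O(e\theta)$, up to an additive error $O(L\eta^{-1}\log^3d)$. The set $S$ gains $(1\pm O(e))2\theta|S\cap Z_c|/(L+1)$ ends of $F_c$, and $v$ becomes an end $O(K\theta/L)$ times, up to the same error. For $S=N_{H_i}(v)$ this error is $o(e\theta D')$, so the next step can use $(1+O(\theta))e$ in place of $e$. As $J\theta=O(1)$, we have $e=O(\gamma)$ throughout. The additive errors total at most $d^{0.53}$, and the claim follows.
\end{proof}

The next claim is the heart of the proof, and it is where sparsity lets our paths outgrow the degree.

\begin{claim}\label{cl:measure}
Let $F=F_c$ be one of these forests in $H_i$, and let $Z=Z_c$. There is a measure on directed paths inside $U_i$ with the following properties.
\begin{itemize}
\item[(a)] Each path consists of $T$ segments of $F$ and at most $6T$ edges of $R_i$, and its ends lie in $Z$.
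\item[(b)] For $z\in Z$, the paths starting at $z$ have mass $(1\pm O(\gamma))b$, and so do those ending at $z$. The paths containing $z$ have mass $O(Tb)$.
\item[(c)] Each segment has mass $2T$, and each edge of $R_i$ has mass $O(T/\Delta)$.
\end{itemize}
\end{claim}

\begin{proof}
Call the vertices of $B_c$ \emph{ports}. By~\eqref{eq:inv}, Claim~\ref{cl:forest}(b) and the choice of the labelling, the following hold in $R_i$. Each vertex has $(1\pm O(\gamma))\Delta$ neighbours in $Z$, and $(1\pm O(\gamma))b\Delta$ neighbours that are ports. Each $z$ has at least $(\delta/3-o(1))\Delta$ neighbours in $Z\cap N^*(z)$. Distinct vertices $u,v$ have at most $(c(u,v)/d+o(1))\sigma\Delta$ common neighbours in $Z$.

A \emph{link} is a path of length $2$ or $3$ in $R_i$ that starts at a port and has its other vertices in $Z$. At each port, spread weight $1/2$ uniformly over the links of each length. A link of length $j$ then has weight $(1\pm O(\gamma))\Delta^{-j}/2$. Let $\pi(z)$ be the weight of the links ending at $z$, and let $\pi(u,z)$ be the weight of those from $u$ to $z$. Counting links gives:
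\begin{itemize}
\item $\pi(z)=(1\pm O(\gamma))b$, and the links containing a given vertex of $Z$ have weight $O(b)$;
\item among the links starting at a given port, or ending at a given $z$, those containing another given vertex of $Z$ make up a proportion $O(1/\Delta)$ of the weight;
\item the links containing a given edge have weight $O(1/\Delta)$.
\end{itemize}
For each neighbour $x$ of $z$ we have $c(u,z)+c(u,x)\le d+c(z,x)\le2d$. If $x\in N^*(z)$, the last bound improves to $(2-\delta/2)d$. Averaging over the $R_i$-neighbours $x\in Z$ of $z$ gives $\pi(u,z)\le(1-\delta^2/12+o(1))\sigma/\Delta$. By the choice of $N$ and $\eps$,
\begin{equation}\label{eq:kernel}
\pi(u,z)\le\frac{\pi(z)}{2N}\qquad\text{for all ports $u$ and all $z\in Z$.}
\end{equation}

Start with mass $\pi(z)$ on the trivial path at each $z\in Z$. For $t=0,\dots,T-1$ perform two steps. In step $A_t$, a path ending at $z$ follows a link backwards to a port, and then traverses the segment of that port. In step $B_t$, it follows a link from its new end into $Z$. In each step the prescribed mass of a link is its weight. So after $A_t$ every port carries mass $1$, and after $B_t$ every $z$ carries mass $\pi(z)$. Properties (a)--(c) follow once all steps can be performed. We show by induction that Lemma~\ref{lem:couple} applies, with
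\[
a=a_t:=1-\eps-t/N\ge\eps\ \text{ in step $A_t$},\qquad a=1-o(1)\ \text{ in step $B_t$}.
\]

\emph{Repeated vertices of $Z$.} In both steps, the pairs forbidden for this reason have measure $o(1)$ in every row and column. For rows, the measure is $O(T/\Delta)$. For columns, fix $x\in Z$ other than the current end. The paths that contained $x$ before the previous step have total mass $O(Tb)$. By~\eqref{eq:kernel}, each of them moved to a given port with probability $O(1/N)$, which contributes mass $O(b)=o(1)$. If instead the current end is $z\in Z$, each moved there with probability $O(1/\Delta)$, which contributes mass $o(b)$. The paths that met $x$ on the last link make up a proportion $O(1/\Delta)$. This settles step $B_t$.

\emph{Repeated segments.} Consider step $A_t$ at $z$. By~\eqref{eq:kernel}, the links leading to one segment have measure at most $1/N$. So each row has forbidden measure at most $t/N+o(1)$. The paths containing a given segment have total mass $2t$. In step $B_{t-1}$, each of them moved to $z$ with probability at most $(1+o(1))\pi(z)/(2N)$. So each column also has forbidden measure at most $t/N+o(1)$.

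Let $A$ and $B$ be sets of rows and columns, of measures $x$ and $y$, with $x+y>1$. If $x\le\eps/2$, then $y>1-\eps/2$, and
\[
e(A,B)\ge x\big(1-t/N-\eps/2-o(1)\big)\ge a_t(x+y-1).
\]
The case $y\le\eps/2$ is symmetric. So assume $x,y>\eps/2$.

For a segment $P$, let $y(P)\le1/N$ be the measure of the links in $B$ that lead to $P$. For a path under construction, let $Y_j$ be the sum of $y(P)$ over the segments not among its first $j$. In step $A_j$, with $j<t$, a given segment is appended with conditional probability at most $1/(Na_j)$. Since $1-1/(Na_j)=a_{j+1}/a_j$, the sequence $Y_j/a_j$ is a submartingale, and its increments are $O(1/N)$.

A path that never uses a segment with $y(P)>0$ has $Y_t=y$. The other paths have total mass $d^{O(1)}$, because $d^{O(1)}$ segments have $y(P)>0$. Apply Azuma's inequality to them, starting just after their first such segment, when $Y_j\ge y-1/N$. It shows that the paths with $Y_t<ya_t/a_0-N^{-1/3}$ have mass at most $d^{O(1)}\exp(-\Omega(N^{1/3}))=o(\pi(z))$. As $a_t/a_0\ge a_t+\eps^2$, we conclude that
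\[
e(A,B)\ge(x-o(1))\big((a_t+\eps^2)y-o(1)\big)\ge a_txy\ge a_t(x+y-1).\qedhere
\]
\end{proof}

We now complete the round. Fix $c\le K$, and let $\mu_i$ be the measure of Claim~\ref{cl:measure} for the $c$th forest of $H_i$, with uncovered set $Z^i$. Choose $Q_1$ according to $\mu_1$. Given $Q_i$, move from its last vertex to a uniformly random $R_i$-neighbour in $Z^{i+1}$. Then choose $Q_{i+1}$ from $\mu_{i+1}$, conditioned on starting there.

Each vertex has $(1\pm O(\gamma))\Delta$ neighbours in $R_i$ in each of $Z^i$ and $Z^{i+1}$. As $s$ is constant, the resulting measure of each $Q_i$ is pointwise $(1\pm O(\gamma))\mu_i$. Since $U_i$ and $U_{i+1}$ are disjoint, we obtain a measure on trails of the form required in Lemma~\ref{lem:long}(a).

Add these measures over $c$, and multiply by $\zeta/(2T)$, where $\zeta=\eta/(16sT)$. Take the segments and the reserve edges as units, so that a trail occupies at most $8sT$ units. Each segment has load $(1\pm O(\gamma))\zeta$, and each reserve edge has load $O(K\zeta/\Delta)\le\zeta$. Put $\theta=2(1-\eps)K\zeta/D'=\Theta(\eta^2/T)$. By Claims~\ref{cl:forest} and~\ref{cl:measure}, the weighted trails have
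\begin{itemize}
\item $(1\pm O(\gamma))\theta D'$ edges of $H_i$ at each vertex of $U_i$;
\item $O(\theta D'/L)$ reserve edges, and $O(\theta D'/(TL))$ ends, at each vertex;
\item $(1\pm O(\gamma))|S_y|\theta D'/(TL)$ ends in each non-empty set $S_y$.
\end{itemize}
A single trail contributes $O(1)$ to each of these counts. So Lemma~\ref{lem:bite} gives edge-disjoint trails with the same counts, up to additive errors $d^{0.01+o(1)}$. Remove them. Since $\theta D'=d^{0.23-o(1)}$, the degree condition in~\eqref{eq:inv} now holds with $(1-\theta)D'$ and $(1+O(\theta))\gamma$ in place of $D'$ and $\gamma$.

We stop as soon as $D'<\sigma D/2$. The values of $\theta$ add up to $O(\log\log d)$, so $\gamma$ grows only by a factor $(\log d)^{O(1)}$ and stays below $\eta^{1/3}$. There are $d^{0.77+o(1)}$ rounds, so the additive errors total at most $d^{0.79}$. The values of $\theta D'$ add up to $(1-o(1))D$. Hence the reserves lose at most $O(D/L)+d^{0.79}\le\eta d$ edges at each vertex, and~\eqref{eq:inv} persists.

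The stopping rule gives Lemma~\ref{lem:long}(b). Since $TL=(1+o(1))\lambda$ and $|S_y|D/\lambda=d^{1-o(1)}$, summing the counts of ends over all rounds gives Lemma~\ref{lem:long}(c). \qed

\end{document}
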